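\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notation and remark}[theorem]{Notation and Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Tor{\operatorname{Tor}}
\newcommand\reg{\operatorname{reg}}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\bL{\mathbb L}
\newcommand\bH{\mathbb H}
\newcommand\bP{\mathbb P}

\begin{document}
\title[Syzygies of curves of maximal regularity]{A short computation of the
syzygies of curves of maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

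\begin{abstract}
We give a short proof of the theorem of Brodmann and Schenzel on the Betti
numbers of a curve $\cC\subset\bP^r_K$ of maximal regularity and of degree
$d\le 2r-3$. It rests on one short exact sequence and on the splitting of
vector bundles on the projective line. It also covers $d=2r-2$, and it
determines all the Betti numbers. Independently, we give a direct proof of
their general position theorem for the union of $\cC$ with an extremal secant
line. Both proofs hold in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the syzygies of projective curves of maximal regularity.
Our purpose is to prove the theorems of Brodmann and Schenzel \cite{BS2} on
these curves by simpler means.

Throughout, $K$ is an algebraically closed field and $\cC\subset\bP^r_K$, with
$r\ge3$, is a non-degenerate integral curve of degree $d\ge r+2$. Its
homogeneous vanishing ideal is denoted by $I\subset S:=K[x_0,\ldots,x_r]$.
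Gruson, Lazarsfeld and Peskine \cite{GLP} proved that $\reg\cC\le d-r+2$, and
that in case of equality $\cC\simeq\bP^1_K$ and $\cC$ has a $(d-r+2)$-secant
line. As in \cite{BS2}, this is the starting point: we suppose that $\cC$ is of
{\sl maximal regularity} $d-r+2$, and we choose such an {\sl extremal secant
line} $\bL$. The first result of \cite{BS2} reads as follows
(cf.\ Theorem \ref{2.3}).

\begin{theorem}\label{1.1}
A generic hyperplane $\bH\subset\bP^r_K$ meets $\cC\cup\bL$ in $d+1$ reduced
points, which are in linearly general position in $\bH$.
\end{theorem}

It serves there to prove the main theorem on syzygies, which we obtain for one
more value of $d$ (cf.\ Theorem \ref{3.5} and Corollary \ref{3.6}).

\begin{theorem}\label{1.2}
Assume that $r+2\le d\le 2r-2$. For $1\le i\le r$ there is an isomorphism
\[
\Tor_i^S(K,S/I)\simeq K^{u_i}(-i-1)\oplus K^{v_i}(-i-2)\oplus
K^{\binom{r-1}{i-1}}(-i-d+r-1),
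\]
where $u_1=\binom{r+1}{2}-d-1$, and $v_i=0$ whenever $i\le 2r-d-2$.
\end{theorem}

Reading this for $i=1$ gives the equations of the curve.

\begin{corollary}\label{1.3}
If $r+2\le d\le 2r-3$, a minimal system of generators of $I$ consists of
$\binom{r+1}{2}-d-1$ quadrics and a single form of degree $d-r+2$.
\end{corollary}

Corollary \ref{3.6} also contains all the further equalities and bounds for
$u_i$ and $v_i$ in \cite[Theorem 3.2]{BS2}. Closed formulas for these numbers
are given in Proposition \ref{4.1}.

The proof of Theorem \ref{1.2} in \cite{BS2} needs three results of the earlier
paper \cite{BS1}: the arithmetic Cohen--Macaulay property of $\cC\cup\bL$, a
comparison of the resolutions of $\cC$ and $\cC\cup\bL$, and estimates for
their Betti numbers. It then passes to a hyperplane section and combines
Theorem \ref{1.1} with the theorem of Green and Lazarsfeld \cite{GL} on the
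syzygies of points in linearly general position.

Our proof uses none of these, not even Theorem \ref{1.1}. We look at the
intersection $Z=\cC\cap\bL$ in place of the union. The ideal of $Z$ in $S/I$
turns out to be the full module of twisted sections of the line bundle
$\cO_{\cC}(-Z)$, and its syzygies can be read off on $\bP^1_K$. They account
for the first two summands in Theorem \ref{1.2}. The coordinate ring of $Z$ is
a complete intersection, and it accounts for the third.

The idea that the secant line is responsible for this third summand is due to
Brodmann and Schenzel \cite{BS1}. The computation of Koszul homology by exterior
powers of a kernel bundle is a standard technique (cf.\ \cite{G}, \cite{GL},
\cite{L}), and the same bundle is central to \cite{GLP}; we prove the little
that we need of it. The closest later work known to us is that of Lee and Park
\cite{LP}, who found all Betti numbers for $d\le 2r-2$ under the additional
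hypothesis that $\cC$ lies on a rational normal surface scroll.

Section 2 treats hyperplane sections. Section 3 contains the proof of Theorem
\ref{1.2} and takes only the notation \ref{2.1} from Section 2. Formulas and
examples follow in Section 4. We do not revisit the applications to surfaces
made in \cite{BS2}.

\section{Hyperplane Sections of $\cC\cup\bL$}

\begin{notation and remark}\label{2.1}
(A) Put $m:=d-r+2\ge4$. We write $\cO(n)$ for the line bundle of degree $n$ on
$\cC\simeq\bP^1_K$, and all twists of sheaves on $\cC$ are taken in this sense.
Thus the hyperplane bundle is $\cO(d)$, and $V:=S_1$ is a subspace of
$H^0(\cO(d))$.

(B) Let $L\subset S$ be the vanishing ideal of $\bL$ and let $W:=L_1\subset V$,
so that $\dim W=r-1$. The scheme $Z:=\cC\cap\bL$ is an effective divisor on
$\cC$ of degree at least $m$. So $H^0(\cO(d)(-Z))$ has dimension at most
$d-m+1=r-1$. As this space contains $W$, we get
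\begin{equation}\label{eq:W}
\deg Z=m\quad\text{and}\quad W=H^0(\cO(d)(-Z)).
\end{equation}
This expresses the known fact that projection from $\bL$ maps $\cC$ onto a
rational normal curve (cf.\ \cite[Lemma 2.2]{BS2}).
\end{notation and remark}

For an effective divisor $D$ on $\cC$, let $V(-D)\subset V$ be the space of
linear forms which vanish on $D$.

\begin{lemma}\label{2.2}
Write $D=D_0+D_1$, where $D_0$ is the scheme $D\cap Z$. Then:
\begin{itemize}
\item[(a)] $\dim\,(V(-D)\cap W)=\max\{r-1-\deg D_1,\,0\}$.
\item[(b)] If $\deg D_0\le2$ and $\deg D_1\le r-1$, then
$\dim V(-D)\le r+1-\deg D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): A section vanishes on both $Z$ and $D$ if and only if it vanishes on
$Z+D_1$. So \eqref{eq:W} gives $V(-D)\cap W\simeq H^0(\cO(r-2-\deg D_1))$.

(b): The image of $V(-D)$ in $V/W$ consists of linear forms on the line $\bL$
which vanish on $D_0\subset\bL$. Its dimension is therefore at most
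$2-\deg D_0$. Now add the dimension found in (a).
\end{proof}

\begin{theorem}\label{2.3}
For a generic hyperplane $\bH$, the scheme $(\cC\cup\bL)\cap\bH$ consists of
$d+1$ reduced points, any $r$ of which span $\bH$.
\end{theorem}

\begin{proof}
The effective divisors of degree $r$ on $\cC$ form a projective space of
dimension $r$. Let $\Delta$ be the closed subset of those $D$ with
$\dim V(-D)\ge2$. Fix a point $z\in Z$ and an effective divisor $D'$ of degree
$r-2$ disjoint from $Z$. The divisors $z+D'+x$, with $x\in\cC$, form a line in
our projective space. Each of them meets $Z$ in length $1$ or $2$, so this line
misses $\Delta$ by Lemma \ref{2.2} (b). Hence $\dim\Delta\le r-2$.

If $D\in\Delta$ is disjoint from $Z$, then $V(-D)$ embeds in $V/W$ by Lemma
\ref{2.2} (a), so $D$ lies on just a pencil of hyperplanes. The hyperplanes
containing some such $D$ thus form a family of dimension at most $r-1$.

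A generic $\bH$ is not in this family, avoids $Z$, and meets the smooth curve
$\cC$ transversally (Bertini). It cuts $\cC\cup\bL$ in $d$ reduced points of
$\cC\setminus\bL$ and one reduced point $q\in\bL\setminus\cC$. Any $r$ of the
former span $\bH$, as their sum is not in $\Delta$. By Lemma \ref{2.2} (a), any
$r-1$ of them span $\bP^r_K$ together with $\bL$, and hence span $\bH$ together
with $q$.
\end{proof}

\section{Computation of the Betti Numbers}

\begin{notation}\label{3.1}
(A) For a graded $S$-module $M$ put $T_{i,j}(M):=\Tor_i^S(K,M)_{i+j}$. This is
the homology of the Koszul complex
\[
\textstyle\bigwedge^{i+1}V\otimes M_{j-1}\to\bigwedge^{i}V\otimes M_{j}\to
\bigwedge^{i-1}V\otimes M_{j+1}.
\]
Binomial coefficients $\binom nk$ are zero unless $0\le k\le n$.

(B) Let $A:=S/I\subset\bigoplus_j H^0(\cO(jd))$. The sections which vanish on
$Z$ form the graded $S$-module
\[
N:=\bigoplus_{j\in\mathbb Z}H^0(\cO(jd)(-Z))\simeq
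\bigoplus_{j\in\mathbb Z}H^0(\cO(jd-m)).
\]
We have $N_j=0$ for $j\le0$, and $N_1=W$ by \eqref{eq:W}. Note that $d-m=r-2$.

(C) Let $\cE$ be the kernel of the evaluation map
$V\otimes\cO\twoheadrightarrow\cO(d)$, and put $\cE_i:=\bigwedge^i\cE$.
\end{notation}

\begin{reminder}\label{3.2}
The bundle $\cE$ has rank $r$, degree $-d$ and no non-zero sections. Like every
vector bundle on $\bP^1_K$ it is a sum of line bundles, so
\[
\cE\simeq\cO(-e_1)\oplus\cdots\oplus\cO(-e_r)\quad\text{with }e_k\ge1
\text{ and }e_1+\cdots+e_r=d.
\]
A sum of $i$ of the $e_k$ lies between $i$ and $d-(r-i)$. So for $i\le r$ the
bundle $\cE_i$ is a sum of $\binom ri$ line bundles with degrees between
$-(d-r+i)$ and $-i$. In particular, the summands of $\cE_{i+1}(r-2)$ have degree
at least $2r-d-3-i$, whence
\begin{equation}\label{eq:van}
H^1(\cE_{i+1}(r-2))=0\quad\text{for }0\le i\le 2r-d-2.
\end{equation}
\end{reminder}

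\begin{lemma}\label{3.3}
For all $i\ge0$ we have $T_{i,j}(N)=0$ if $j\ne1,2$, and
\[
T_{i,1}(N)\simeq H^0(\cE_i(r-2)),\qquad T_{i,2}(N)\simeq H^1(\cE_{i+1}(r-2)).
\]
\end{lemma}

\begin{proof}
The evaluation map induces exact sequences
\[
\textstyle 0\to\cE_{i+1}\to\bigwedge^{i+1}V\otimes\cO\to\cE_i(d)\to0.
\]
Twisting by $n:=(j-1)d-m$ and taking cohomology, we obtain
\[
\textstyle\bigwedge^{i+1}V\otimes N_{j-1}\xrightarrow{\ \partial\ }
H^0(\cE_i(n+d))\to H^1(\cE_{i+1}(n))\to\bigwedge^{i+1}V\otimes H^1(\cO(n)).
\]
The Koszul differential is $\partial$ followed by the inclusion of
$H^0(\cE_i(n+d))$ in $\bigwedge^iV\otimes N_j$, and its kernel is
$H^0(\cE_{i+1}(n))$. Shifting the indices, we see that $H^0(\cE_i(n+d))$ is the
space of cycles in $\bigwedge^iV\otimes N_j$. Therefore $T_{i,j}(N)$ is the
cokernel of $\partial$.

The cases $j\le1$ now follow from $N_j=0$ for $j\le0$. If $j\ge2$, then
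$n\ge r-2$, so $H^1(\cO(n))=0$ and $T_{i,j}(N)\simeq H^1(\cE_{i+1}(n))$. If
$j\ge3$, this space vanishes, because $n\ge d$ and the summands of $\cE_{i+1}$
have degree at least $-d$.
\end{proof}

\begin{lemma}\label{3.4}
Assume that $d\le 2r-2$. Then there is an exact sequence
\[
0\to N\to A\to B\to0,
\]
where $B$ is the quotient of $S$ by a regular sequence of $r-1$ linear forms
and one form of degree $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{3.3} and \eqref{eq:van}, the space $T_{0,j}(N)$ vanishes for
$j\ne1$. So $N$ is generated by $N_1=W\subset A_1$, and hence $N\subset A$. By
its definition, $N$ is then the ideal of all elements of $A$ which vanish on
$Z$. Thus $B:=A/N$ is the homogeneous coordinate ring of $Z$. As $Z$ is a
subscheme of length $m$ of the line $\bL$, this ring is $S/L$ modulo a non-zero
form of degree $m$.
\end{proof}

\begin{theorem}\label{3.5}
Assume that $r+2\le d\le 2r-2$ and $1\le i\le r$. Then
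\[
\Tor_i^S(K,S/I)\simeq K^{u_i}(-i-1)\oplus K^{v_i}(-i-2)\oplus
K^{\binom{r-1}{i-1}}(-i-d+r-1),
\]
where
\[
u_i=h^0(\cE_i(r-2))-\binom{r-1}{i+1}\quad\text{and}\quad
v_i=h^1(\cE_{i+1}(r-2)).
\]
\end{theorem}

\begin{proof}
The ring $B$ is minimally resolved by a Koszul complex. So, for all $k$,
\[
\dim T_{k,0}(B)=\binom{r-1}{k},\qquad \dim T_{k,m-1}(B)=\binom{r-1}{k-1},
\]
and $T_{k,j}(B)=0$ for $j\ne0,m-1$. Recall that $m-1=d-r+1\ge3$. As $I$
contains no linear form, $T_{k,j}(A)=0$ for $k\ge1$ and $j\le0$. Lemma
\ref{3.4} yields the exact sequence
\[
T_{i+1,j-1}(A)\to T_{i+1,j-1}(B)\to T_{i,j}(N)\to T_{i,j}(A)\to T_{i,j}(B)
\to T_{i-1,j+1}(N),
\]
in which the terms for $N$ are known from Lemma \ref{3.3}. For $j=1$ it becomes
\[
0\to T_{i+1,0}(B)\to T_{i,1}(N)\to T_{i,1}(A)\to0,
\]
which gives $u_i$. For $j=2$ both terms for $B$ vanish, so
$T_{i,2}(A)\simeq T_{i,2}(N)$, which gives $v_i$. For $j\ge3$ both terms for $N$
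vanish, so $T_{i,j}(A)\simeq T_{i,j}(B)$, which gives the third summand.
\end{proof}

The numerical assertions of \cite[Theorem 3.2]{BS2}, and with them Theorem
\ref{1.2} and Corollary \ref{1.3}, now follow from Riemann--Roch on $\bP^1_K$.

\begin{corollary}\label{3.6}
Keep the hypotheses of Theorem \ref{3.5} and put
\[
a_i:=(d-r)\binom ri+\binom{r-1}{i-1},\qquad
c_i:=(d-1)\binom{r-1}{i}-\binom{r-1}{i+1}.
\]
Then:
\begin{itemize}
\item[(a)] $v_i=0$ for $1\le i\le 2r-d-2$ and for $i=r$, and $v_{r-1}=d-r+1$.
\item[(b)] $v_i=u_{i+1}+a_{i+1}-c_{i+1}$ for $1\le i\le r-1$.
\item[(c)] $u_i=c_i-a_i$ for $1\le i\le 2r-d-1$; in particular
$u_1=\binom{r+1}{2}-d-1$.
\item[(d)] $u_i\le c_i$ for $1\le i\le r$.
\end{itemize}
\end{corollary}

\begin{proof}
(a): Use \eqref{eq:van}, $\cE_{r+1}=0$ and $\cE_r\simeq\cO(-d)$.

(b), (c): Put $v_0:=h^1(\cE(r-2))$, which is $0$ by \eqref{eq:van}. The bundle
$\cE_i$ has rank $\binom ri$ and degree $-d\binom{r-1}{i-1}$. Hence, for
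$1\le i\le r$,
\[
u_i-v_{i-1}=(r-1)\binom ri-d\binom{r-1}{i-1}-\binom{r-1}{i+1}=c_i-a_i,
\]
the last step by $\binom ri=\binom{r-1}{i}+\binom{r-1}{i-1}$. This proves (b),
and with (a) it proves (c).

(d): Each summand of $\cE_i(r-2)$ has degree at most $r-2-i$, and so has at most
$r-i$ independent sections. Therefore
\[
h^0(\cE_i(r-2))\le(r-i)\binom ri=r\binom{r-1}{i}\le(d-1)\binom{r-1}{i}.
\qedhere
\]
\end{proof}

\begin{remark}\label{3.7}
The properties of $\cC\cup\bL$ on which the proof in \cite{BS2} rests come out
as consequences. Let $d\le 2r-2$ and $J:=I\cap L$. Since $L/J\simeq WA=N$, there
is an exact sequence $0\to N\to S/J\to S/L\to0$. The argument of Theorem
\ref{3.5}, with $S/L$ in place of $B$, gives
\[
\Tor_i^S(K,S/J)\simeq K^{u_i}(-i-1)\oplus K^{v_i}(-i-2)\quad\text{for }
1\le i\le r.
\]
As $u_r=v_r=0$, the ring $S/J$ is Cohen--Macaulay. By Corollary \ref{3.6} (a) it
has the property $N_{2r-d-2}$.
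\end{remark}

\section{Formulas and examples}

This section is not needed for the results above. We show that, for given $r$
and $d\le 2r-2$, the Betti numbers depend on just one more integer. The shape of
$\cE$ found below reflects the known fact that $\cC$ lies on a threefold scroll
$S(0,0,r-2)$ (cf.\ \cite[Proposition 2.3]{BLPS}). We write
$n_+:=\max\{n,0\}$.

\begin{proposition}\label{4.1}
There are integers $1\le\alpha\le\beta$ with $\alpha+\beta=m$ such that
\[
\cE\simeq\cO(-1)^{r-2}\oplus\cO(-\alpha)\oplus\cO(-\beta).
\]
If $d\le 2r-2$, then for $1\le i\le r$ we have
\begin{align*}
u_i&=i\tbinom{r-2}{i+1}
+\tbinom{r-2}{i-1}\big((r-i-\alpha)_++(r-i-\beta)_+\big)
+\tbinom{r-2}{i-2}(2r-d-1-i)_+,\\
v_i&=\tbinom{r-2}{i}\big((i+1+\alpha-r)_++(i+1+\beta-r)_+\big)
+\tbinom{r-2}{i-1}(i+d+2-2r)_+.
\end{align*}
\end{proposition}

\begin{proof}
The number of $k$ with $e_k=1$ is $h^0(\cE(1))$, which is the dimension of the
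kernel of $V\otimes H^0(\cO(1))\to H^0(\cO(d+1))$. The subspace
$W\otimes H^0(\cO(1))$ has dimension $2r-2$ and is mapped into the
$r$-dimensional space $H^0(\cO(d+1)(-Z))$. So at least $r-2$ of the $e_k$ equal
$1$, and the remaining two add up to $m$.

Consequently $\cE_k(r-2)$ is the sum of $\binom{r-2}{k}$ copies of
$\cO(r-2-k)$, of $\binom{r-2}{k-1}$ copies of
$\cO(r-1-k-\alpha)\oplus\cO(r-1-k-\beta)$, and of $\binom{r-2}{k-2}$ copies of
$\cO(r-k-m)$. Insert this in Theorem \ref{3.5}, and use $h^0(\cO(n))=(n+1)_+$,
$h^1(\cO(n))=(-n-1)_+$ and
$(r-1-i)\binom{r-2}{i}-\binom{r-1}{i+1}=i\binom{r-2}{i+1}$.
\end{proof}

\begin{remark}\label{4.2}
(A) For $d\le 2r-2$, the last term in the formula for $v_i$ is positive if
$2r-d-1\le i\le r-1$. So the range of vanishing in Corollary \ref{3.6} (a) is
exact for every curve.

(B) If $d=2r-2$, then $v_1=r-1$ for $\alpha=1$, and $v_1=1$ for $\alpha>1$. This
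is the number of cubics among the minimal generators of $I$, for which an upper
bound is given in \cite[Corollary 3.3 (a)]{BS2}. In particular, Corollary
\ref{1.3} does not extend to this degree.
\end{remark}

\begin{example}\label{4.3}
(A) Every integer $\gamma$ with $1\le\gamma\le m/2$ occurs as $\alpha$. Identify
$H^0(\cO(n))$ with the polynomials of degree at most $n$ in a variable $t$. Let
$g:=t$ if $\gamma=1$ and $g:=t+t^\gamma$ otherwise, and put
\[
V:=\langle 1,\ g,\ t^m,\ t^{m+1},\ldots,t^d\rangle.
\]
The last $r-1$ sections embed $\bP^1_K\setminus\{0\}$ and vanish to order at
least $m$ at $0$, where $1$ and $g$ define an immersion. So $V$ defines a smooth
curve of degree $d$ in $\bP^r_K$ with an $m$-secant line, hence a curve of
maximal regularity.

For $n\ge0$, the space $H^0(\cE(n))$ consists of the relations among the above
basis with coefficients of degree at most $n$. Its dimension is
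\[
(r-2)n+(n+1-\alpha)_++(n+1-\beta)_+,
\]
and the relations among $t^m,\ldots,t^d$ alone contribute $(r-2)n$. So $\alpha$
is the least degree of a relation involving $1$ or $g$. In such a relation $t^m$
divides $p+qg$, where $(p,q)\ne(0,0)$ are the coefficients of $1$ and $g$. If
$p$ and $q$ have degree less than $\gamma$, this is impossible, since $p+qg$ is
then non-zero of degree less than $2\gamma\le m$. In degree $\gamma$ we may take
$(p,q)=(g,-1)$. Thus $\alpha=\gamma$.

(B) For $r=5$ and $d=7$ there are therefore exactly two Betti diagrams. With
$\dim T_{i,j}(A)$ in column $i$ and row $j$, they are
\[
\begin{array}{|c|ccccc|}
\hline
\alpha=1&1&2&3&4&5\\
\hline
1&7&8&3&0&0\\
2&0&6&8&3&0\\
3&1&4&6&4&1\\
\hline
\end{array}
\qquad\quad
\begin{array}{|c|ccccc|}
\hline
\alpha=2&1&2&3&4&5\\
\hline
1&7&8&0&0&0\\
2&0&3&8&3&0\\
3&1&4&6&4&1\\
\hline
\end{array}
\]
The first agrees with the diagram found by computer for the curve $\mathcal D$
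in \cite[Example 7.1]{BS2}.
\end{example}

\begin{thebibliography}{BLPS}

\bibitem[BLPS]{BLPS} M. Brodmann, W. Lee, E. Park, P. Schenzel, {\sl Projective
varieties of maximal sectional regularity}, arXiv:1502.01769.

\bibitem[BS1]{BS1} M. Brodmann, P. Schenzel, {\sl On projective curves of
maximal regularity}, Math. Z. 244 (2003), 271--289.

\bibitem[BS2]{BS2} M. Brodmann, P. Schenzel, {\sl Projective curves with maximal
regularity and applications to syzygies and surfaces}, arXiv:0905.4574.

\bibitem[G]{G} M. Green, {\sl Koszul cohomology and the geometry of projective
varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, {\sl Some results on the syzygies of
finite sets and algebraic curves}, Compositio Math. 67 (1988), 301--314.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, {\sl On a theorem of
Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983),
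491--506.

\bibitem[L]{L} R. Lazarsfeld, {\sl A sampling of vector bundle techniques in the
study of linear series}, in: Lectures on Riemann Surfaces (Trieste, 1987), World
Scientific, 1989, 500--559.

\bibitem[LP]{LP} W. Lee, E. Park, {\sl On the minimal free resolution of curves
of maximal regularity}, Bull. Korean Math. Soc. 53 (2016), 1707--1714.

\end{thebibliography}

\end{document}
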